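\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calM{\mathcal{M}}
\def\calT{\mathcal{T}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
\Large\bf
Integers represented by cyclotomic forms:\\
an asymptotic formula uniform in the degree
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Fouvry and Waldschmidt counted, for fixed $d\ge4$, the integers up to $N$ which are values of a cyclotomic binary form of degree at least $d$. We obtain an asymptotic formula for all totients $4\le d\le(1-\eps)\log N/\log 2$. This is the whole range, since no such integer exists when $d\ge(1+\eps)\log N/\log2$ and $N$ is large. The proof is unconditional. It combines the determinant method, a gap principle for greatest common divisors and linear forms in logarithms.

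We also deduce from Vojta's height inequality, for every fixed totient $d\ge4$, an expansion with remainder $O(N^{1/d}\log N)$. This remainder is optimal for $d=4$.

\section{Introduction}

Let $\phi_n$ be the cyclotomic polynomial of index $n$, and let $\Phi_n(X,Y)=Y^{\varphi(n)}\phi_n(X/Y)$ be the associated binary form. As in \cite{FW}, we write $\calA_d(N)$ for the number of positive integers $v\le N$ of the shape
$$
v=\Phi_n(x,y),\qquad \varphi(n)\ge d,\qquad (x,y)\in\Z^2,\qquad \max(|x|,|y|)\ge2 .
$$
One may assume that $d$ is a \emph{totient}, that is, a value of $\varphi$. The next totient is denoted by $d^\dag$. The case $d=2$ is the subject of \cite{FLW}. For a fixed totient $d\ge4$, Fouvry and Waldschmidt \cite[Th\'eor\`emes 1.1 and 1.4]{FW}, building on Stewart and Xiao \cite{SX}, proved that
\begin{equation}\label{FW}
\calA_d(N)=C_dN^{2/d}+O_d(N^{2/d^\dag})+O_{d,\eps}(N^{\eta_d+\eps}).
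\end{equation}
The last term matters only for $d=4$, where $\eta_4=13/32$. If $A_{\Phi_n}$ is the area of the domain $\Phi_n\le1$, the constant is
\begin{equation}\label{defC}
C_d=\frac14\sum_{\varphi(n)=d,\ 2\nmid n}A_{\Phi_n}+\frac18\sum_{\varphi(n)=d,\ 4\mid n}A_{\Phi_n}.
\end{equation}
The same authors have since extended \eqref{FW} to other families of forms \cite{FW2}.

The count $\calA_d(N)$ vanishes only when $d$ reaches about $\log N/\log2$, and we know of no asymptotic formula in which $d$ may grow with $N$. Our purpose is to give one. Throughout the paper we put
$$
B=N^{1/d},\qquad \calM_d(N)=\sum_{d\le e<2d}C_eN^{2/e},\qquad \lambda=\frac{\zeta(2)\zeta(3)}{\zeta(6)},
$$
with $C_e=0$ when $e$ is not a totient. Implied constants are absolute unless a dependence is indicated.

\begin{thm}\label{T1}
Uniformly for all totients $d\ge4$ and all $N\ge2^d$, we have
\begin{equation}\label{main}
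\calA_d(N)=\calM_d(N)\Bigl(1+O\bigl((\log B)^{-1/12}\bigr)\Bigr).
\end{equation}
If $d\le B^{1/100}$ or $d\ge B^{5/2}$, the relative error is $O(B^{-1/4})$.
\end{thm}

Thus $\calA_d(N)\sim\calM_d(N)$ as soon as $d=o(\log N)$. The second assertion comes from two more precise estimates. Let
$$
\theta_d=\max\Bigl\{\frac3{\sqrt d},\ \ 1+\frac1{\sqrt{d^\dag}},\ \ \frac d{d^\dag}+\frac2{\sqrt{d^\dag}}\Bigr\}.
$$
Since $d^\dag\ge d+2$, we have $\theta_d\le\min(3/2,\,1+2/\sqrt d)$, and $\theta_d<3/2$ for $d\ge6$.

\begin{thm}\label{T2}
Let $\eps>0$. Uniformly for all totients $d\ge4$ and all $N\ge2^d$, we have
\begin{align}
\calA_d(N)&=\calM_d(N)+O_\eps\bigl(d^{20}B^{\theta_d+\eps}\bigr),\label{small}\\
\calA_d(N)&=\calM_d(N)+O_\eps\bigl(dB+d^\eps B^4\bigr).\label{large}
\end{align}
\end{thm}

\begin{rem}
Formula \eqref{small} sharpens \eqref{FW} even when $d$ is fixed. For $d=4$ the exponent $13/32$ becomes $3/8$; this gain is due to Salberger's work \cite{Sa}. For $d\ge6$ one has $d^\dag\le4d/3$, by inspection if $d<24$ and by \cite{Na} otherwise. Hence $\theta_d<2d/d^\dag$ and
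$$
\calA_d(N)-C_dN^{2/d}\sim C_{d^\dag}N^{2/d^\dag}.
$$
A lower bound of this order was given in \cite[Th\'eor\`eme 1.6]{FW} when $d^\dag=d+2$.
\end{rem}

The sum $\calM_d(N)$ simplifies at both ends of the range. In particular we can say how far the main term of \eqref{FW} remains correct.

\begin{cor}\label{C}
Let $N\to\infty$ and let $d\ge4$ be a totient.
\begin{enumerate}
\item We have $\calA_d(N)\sim C_dN^{2/d}$ uniformly for $d\le2\sqrt{\log N/\log\log N}$. This range cannot be replaced by $d\le(\log N)^\alpha$ for any $\alpha>1/2$.
\item If $d=o(\log N)$ and $d\ge(\log N)\exp(-\frac12\sqrt{\log\log N})$, then
$$
\calA_d(N)\sim\frac\lambda4\,\frac{d^2}{\log N}\,N^{2/d}.
$$
\end{enumerate}
\end{cor}

There remains the case $d\asymp\log N$, where $B$ is bounded and areas no longer count lattice points. For integers $0<y<x$, let $\rho(x,y)$ be the product of the numbers $(p-1)^2/(p^2-p+1)$ over the primes $p$ such that $x$ and $y$ are both $p$-th powers.

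\begin{thm}\label{T3}
Let $B_0\ge2$ and $\eps>0$. Uniformly for $d\ge4$ and $1\le N\le B_0^{\,d}$, we have
$$
\calA_d(N)=\lambda\sum_{0<y<x\le B}\rho(x,y)\Bigl(\frac{\log N}{\log x}-d\Bigr)+O_{B_0,\eps}\Bigl(\frac d{(\log d)^{1-\eps}}\Bigr).
$$
\end{thm}

Finally we return to fixed $d$ and ask for the true size of the remainder. Here we use the following case of Vojta's height inequality \cite[Conjecture 3.4.3]{Vo}.

\smallskip\noindent
{\bf(V)} {\it Let $\Y$ be a smooth projective variety over $\Q$ with canonical class $K_\Y$, let $A$ be a big divisor on $\Y$ and let $\eps>0$. Then $h_{K_\Y}\le\eps h_A+O(1)$ at the rational points outside a proper closed subset of $\Y$.}

\smallskip\noindent
General proofs of Vojta's conjecture have recently been announced, as reported in \cite{Le}. We have not verified them, so we keep (V) as a hypothesis. It is used in the next theorem only.

\begin{thm}\label{T4}
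Assume {\rm(V)}. Then for every totient $d\ge4$ and $N\ge2^d$ we have
$$
\calA_d(N)=\sum_{d\le e<2d}C_eN^{2/e}+O_d(N^{1/d}\log N).
$$
Unconditionally, $\calM_4(N)-\calA_4(N)\gg N^{1/4}\log N$ for $N$ large.
\end{thm}

All these results rest on a study of the equation
\begin{equation}\label{eq}
\Phi_n(x,y)=\Phi_m(z,w)
\end{equation}
in six unknowns. Three methods are needed, according to the sizes of $d$ and $B$.

\noindent$\bullet$ When $d$ is small we fix the indices and use the determinant method of Heath-Brown and Salberger (\S\ref{S:indices}). For forms of distinct degrees we also fix one variable, as Marmon does in \cite{Ma}.

\noindent$\bullet$ When $d$ is large we fix the arguments (\S\ref{S:arguments}). The common value is then a large common divisor of $x^n-y^n$ and $z^m-w^m$. We borrow the auxiliary functions of Bugeaud, Corvaja and Zannier \cite{BCZ,CZ}, but put them in a determinant instead of applying the Subspace Theorem. The resulting bound does not depend on the arguments.

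\noindent$\bullet$ In between, neither count is sufficient. We show in \S\ref{S:typical} that \eqref{eq} has only trivial solutions once a small proportion of the indices and arguments is removed. The point is that a gap common to the divisors of $n$ and $m$ produces a very small linear form in three logarithms. For prime indices, \eqref{eq} is of Goormaghtigh's type, and Baker's method is a classical tool there \cite{BSh}. Equal values of cyclotomic polynomials at the same point are studied in \cite{PR}.

\begin{rem}
We do not obtain a power of $B$ in \eqref{main} when $B^{1/100}<d<B^{5/2}$, a window in which $d\asymp\log N/\log\log N$. Nor can we detect the term $C_6N^{1/3}$ of $\calA_4(N)$ without (V).
\end{rem}

\section{Points on curves and surfaces, and Diophantine tools}

This section collects the main results that we quote. A \emph{curve} is an integral curve over $\Q$. The first statement is due to Castryck, Cluckers, Dittmann and Nguyen \cite[Theorems 2, 3 and \S3.1]{CCDN}.

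\begin{thm}\label{CCDN}
Let $H\ge1$.
\begin{enumerate}
\item A curve of degree $\delta$ in $\PP^3$ has $O(\delta^4H^{2/\delta})$ rational points of height at most $H$.
\item A curve of degree $\delta$ in $\mathbb A^3$ has $O(\delta^4H^{1/\delta}\log2H)$ integer points in $[-H,H]^3$.
\item On an integral surface of degree $k$ in $\PP^3_\Q$, the rational points of height at most $H$ lie on curves of the surface whose degrees have sum $O(k^{9/2}H^{3/(2\sqrt k)})$.
\end{enumerate}
\end{thm}

For (3), the cited result gives an auxiliary form of degree
$$
\ll k^{7/2}H^{3/(2\sqrt k)}\,\frac{\max(1,k^{-2}\log\|F\|)}{\|F\|^{1/(2k^{3/2})}}+k^{1/2}\log H+k^{7/2}\ll k^{7/2}H^{3/(2\sqrt k)},
$$
where $F$ is a primitive equation of the surface. One then applies B\'ezout's theorem.

For bounded degree better exponents are known. Part (1) below is due to Colliot-Th\'el\`ene \cite[Appendix]{HB} and Salberger \cite[Theorem 0.5]{Sa}. Part (2) is the case $q=1$ of a theorem of Browning and Verzobio \cite[Theorem 1.1]{BV}.

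\begin{thm}\label{Sal}
Let $\eps>0$.
\begin{enumerate}
\item A smooth surface of degree $e\ge4$ in $\PP^3_\Q$ contains $O_e(1)$ complex lines and conics. Outside its lines it has $O_{e,\eps}(H^{\max(1,3/\sqrt e)+\eps})$ rational points of height at most $H$.
\item Let $F\in\Z[X,Y,Z]$ be absolutely irreducible, with leading monomial $X^e$ for the lexicographic order. Let $2\le H'\le H\le H'^2$ and
$$
V=H^\eps\exp\sqrt{(\log H)(\log H')/e}.
$$
Apart from $O(V^2)$ of them, the integer zeros of $F$ with $|x|,|y|\le H$ and $|z|\le H'$ lie on $O(V)$ curves of degree $O(1)$ contained in $F=0$. These constants depend only on $\eps$ and $\deg F$.
\end{enumerate}
\end{thm}

We write $h(\alpha)$ for the logarithmic height of a rational number $\alpha$. The last two results are special cases of \cite{BW} and \cite[Theorem 6.2]{AV} respectively.

\begin{thm}\label{Baker}
Let $r\le3$, let $\alpha_1,\dots,\alpha_r$ be positive rationals and $b_1,\dots,b_r$ integers. If $\Lambda=\sum b_i\log\alpha_i$ is not zero, then
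$$
\log|\Lambda|\ge-c\,\log(2+\max|b_i|)\prod_i\max(1,h(\alpha_i)),
$$
where $c$ is an absolute constant.
\end{thm}

\begin{thm}\label{AV}
Let $\Gamma\subset(\Q^\times)^r$ be a subgroup of rank at most $2$ and let $\alpha_1,\dots,\alpha_r\in\Q^\times$. The equation $\alpha_1\gamma_1+\dots+\alpha_r\gamma_r=1$ has at most $(8r)^{4r^4(r+3)}$ solutions in $\Gamma$ with no vanishing subsum.
\end{thm}

\section{Some properties of cyclotomic forms}

From now on the indices $n,m$ are at least $3$, and we write $e=\varphi(n)$, $f=\varphi(m)$. These two numbers are even. We have
\begin{equation}\label{sym}
\Phi_n(X,Y)=\Phi_n(Y,X)=\Phi_n(-X,-Y)=\Phi_{n^*}(X,-Y),
\end{equation}
where $n^*$ is $2n$, $n/2$ or $n$ according as $n$ is odd, twice an odd number, or divisible by $4$. Comparing roots gives, for $a\ge1$,
\begin{equation}\label{powers}
\Phi_n(X^a,Y^a)=\prod_{j\mid a,\ (j,n)=1}\Phi_{na/j}(X,Y).
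\end{equation}
The numbers $\phi_n(\pm1)$ are equal to $1$ or to a prime, and $\phi_n(1)=1$ unless $n$ is a prime power.

\subsection{Size of the values}
Let $D_n$ be the set of divisors $k$ of $n$ with $\mu(n/k)\ne0$. It has $2^{\omega(n)}$ elements, and for $0\le y<x$ we have
\begin{equation}\label{log}
\log\Phi_n(x,y)=e\log x+\sum_{k\in D_n}\mu(n/k)\log\bigl(1-(y/x)^k\bigr).
\end{equation}

\begin{lem}\label{variation}
The total variation of $\log\phi_n$ on $[0,1]$ is $O(\sqrt e)$. In particular $\log\Phi_n(x,y)=e\log x+O(\sqrt e)$ for $0\le y\le x$, $x\neq0$.
\end{lem}

\begin{proof}
We have $\log\phi_n(t)=\sum_{k\in D_n}\mu(n/k)\log(1+t+\dots+t^{k-1})$, and each logarithm increases from $0$ to $\log k$. The variation is therefore at most $2^{\omega(n)}\log n\ll\sqrt e$.
\end{proof}

By \cite[Theorem 1.1]{FLW}, integers $0\le y\le x$ with $x\ge2$ satisfy
\begin{equation}\label{lower}
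\Phi_n(x,y)\ge(\sqrt3\,x/2)^e\ge x^{e/2}.
\end{equation}
If moreover $\Phi_n(x,y)\le N$, it follows that
\begin{equation}\label{box}
x\le2N^{1/e}\qquad\text{and}\qquad e\le2\log N.
\end{equation}

\subsection{Prime divisors of the values}
The next lemma is classical \cite{BiV}. Its second part follows from Zsigmondy's theorem: for $n\ge7$, some prime divides $x^n-y^n$ but no $x^k-y^k$ with $1\le k<n$.

\begin{lem}\label{Zs}
Let $0<y<x$ be coprime integers.
\begin{enumerate}
\item If $p\le n$ is prime, then $p^2\nmid\Phi_n(x,y)$.
\item The numbers $\Phi_n(x,y)$, $n\ge7$, are multiplicatively independent. So are the numbers $1-(y/x)^n$, $n\ge7$.
\end{enumerate}
\end{lem}

\subsection{Isomorphisms}
We give a short proof of a fact contained in \cite[\S\S4.4, 4.5]{FW}.

\begin{lem}\label{iso}
If $e=f\ge4$ and $\Phi_n=\Phi_m\circ\gamma$ with $\gamma\in{\rm GL}_2(\Q)$, then $\gamma$ is a symmetry of the square with vertices $(\pm1,\pm1)$.
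\end{lem}

\begin{proof}
The real homography attached to $\gamma$ maps the roots of $\phi_n$ to those of $\phi_m$. It thus preserves the unit circle, and hence the set $\{1,-1\}$. So $\gamma$ maps each vertex $P$ to $cP'$, where $P'$ is a vertex and $c\in\Q$. In the quotient $c^e=\Phi_n(P)/\Phi_m(P')$ both terms are $1$ or a prime. This forces $c=\pm1$.
\end{proof}

\subsection{Auxiliary counting results}
By a theorem of Bateman \cite{Ba}, we have for $X\ge1$
\begin{equation}\label{Bateman}
\#\{n:\varphi(n)\le X\}=\lambda X+O\bigl(X\exp(-\sqrt{\log X})\bigr).
\end{equation}
In particular only $O(d)$ indices satisfy $\varphi(n)\le4d$.

By \eqref{sym}, we may impose $0\le y\le x$ in the definition of $\calA_d(N)$. We call \emph{triple} any $(n,x,y)\in\Z^3$ with
$$
\varphi(n)\ge d,\qquad 0<y<x,\qquad\Phi_n(x,y)\le N,
$$
and we call $\Phi_n(x,y)$ its \emph{value}. Let $\calT$ be the set of triples with $\varphi(n)<2d$, and put
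$$
\calE=\#\calT-\#\{\text{values of the triples of }\calT\}.
$$
If some triples are removed from $\calT$, then $\calE$ is at most their number plus the number of pairs of distinct remaining triples with the same value.

\begin{prop}\label{reduction}
For a totient $d\ge4$ and $N\ge2^d$ we have
\begin{align}
\calA_d(N)&=\calM_d(N)-\calE+O(dB),\label{AME}\\
\calM_d(N)&=\frac\lambda2\,dB^2\Bigl(\int_0^{1/2}\frac{B^{-2r}}{(1-r)^2}\,{\rm d}r+O\bigl(\exp(-\sqrt{\log d})\bigr)\Bigr).\label{Mint}
\end{align}
Moreover $1\ll C_d\ll d$ and $\calM_d(N)\gg B^2$. If $d\ge B^{1/100}$, then
\begin{equation}\label{Msize}
\calM_d(N)\asymp dB^2/\log B.
\end{equation}
\end{prop}

\begin{proof}
The domain $\{0\le y\le x,\ \Phi_n(x,y)\le1\}$ is bounded by two segments and by the arc $t\mapsto\phi_n(t)^{-1/e}(1,t)$, $0\le t\le1$. By Lemma \ref{variation} its perimeter is $O(1)$, and its area $a_n=\frac12\int_0^1\phi_n(t)^{-2/e}{\rm d}t$ satisfies $a_n\asymp1$ and $a_n=\frac12+O(1/\sqrt e)$. From \eqref{sym} we get $A_{\Phi_n}=4(a_n+a_{n^*})$, so that \eqref{defC} reads
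$$
C_e=\sum_{\varphi(n)=e}a_n .
$$
This gives $1\ll C_d\ll d$ and $\calM_d(N)\gg B^2$.

Let $d\le e<2d$ and dilate the domain by $N^{1/e}\le B$. Its boundary then meets $O(B)$ unit squares. So it contains $a_nN^{2/e}+O(B)$ integer points, of which $O(B)$ have $y=0$ or $y=x$. These indices thus provide $\calM_d(N)-\calE+O(dB)$ values. By \eqref{box}, the $O(d)$ indices with $2d\le e\le4d$ provide $O(B)$ values each, and the $O(d\log B)$ indices with $4d<e\le2\log N$ provide $O(\sqrt B)$ each. This proves \eqref{AME}.

Partial summation from \eqref{Bateman} gives $\calM_d(N)=\frac\lambda2\int_d^{2d}N^{2/u}{\rm d}u$ up to the error stated in \eqref{Mint}, and we put $u=d/(1-r)$. The integral in \eqref{Mint} is $\asymp1/\log B$. If $d\ge B^{1/100}$, this yields \eqref{Msize} for large $d$. For bounded $d$, the number $B$ is bounded too and \eqref{Msize} is trivial.
\end{proof}

\section{Values common to two cyclotomic forms}

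\subsection{Fixed indices}\label{S:indices}
Let $N\ge2^d$ and $4\le d\le e\le f<2d$. Denote by $R_{n,m}$ the number of pairs of distinct triples $(n,x,y)$, $(m,z,w)$ with the same value.

\begin{prop}\label{P1}
We have $R_{n,m}\ll_\eps d^{18}B^{\theta_d+\eps}$.
\end{prop}

It suffices to prove the two bounds
\begin{equation}\label{two}
R_{n,m}\ll d^{18}B^{1+6/\sqrt d}\log B\qquad\text{and}\qquad R_{n,m}\ll_{d,\eps}B^{\theta_d+\eps}.
\end{equation}
Indeed we use the first when $6/\sqrt d\le\eps/2$, and the second for the finitely many other $d$.

\subsubsection{Proof of \eqref{two} when $e=f$}\label{same}
Equation \eqref{eq} defines a smooth surface $\X\subset\PP^3$. Let $R^*(H)$ be the number of its rational points of height at most $H$ which come from a pair counted by $R_{n,m}$. Sorting the pairs by $j=\gcd(x,y,z,w)$, we get
\begin{equation}\label{gcdsum}
R_{n,m}\le\sum_{j\le2B}R^*(2B/j).
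\end{equation}

None of these points lies on a line of $\X$ defined over $\Q$. Indeed, both forms are definite, so such a line is the graph of some $\gamma\in{\rm GL}_2(\Q)$ with $\Phi_n=\Phi_m\circ\gamma$. By Lemma \ref{iso}, the inequalities $0<y<x$ and $0<w<z$ force $\gamma$ to be the identity. The two triples would then be equal.

Parts (3) and (1) of Theorem \ref{CCDN} now give
$$
R^*(H)\ll\bigl(e^{9/2}H^{3/(2\sqrt e)}\bigr)^4H\ll d^{18}H^{1+6/\sqrt d}.
$$
A line not defined over $\Q$ has at most one rational point, so Theorem \ref{Sal}(1) gives $R^*(H)\ll_{d,\eps}H^{\theta_d+\eps}$. Inserting these bounds in \eqref{gcdsum} proves \eqref{two}.

\subsubsection{Proof of \eqref{two} when $e<f$}
Put $H=2N^{1/e}$ and $H'=2N^{1/f}$. Fix an integer $w$ with $1\le w\le H'$, and consider the affine surface
$$
\X_w:\quad\Phi_n(X,Y)-\Phi_m(Z,w)=0 .
$$
This polynomial is monic in $X$, and over $\C(Z)$ it defines a plane curve with smooth projective closure. It is therefore absolutely irreducible.

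\begin{lem}\label{slice}
Every curve contained in $\X_w$ has degree $\delta\ge f/(f-e)$. It has $O(\delta^4N^{1/e-1/f}\log B)$ integer points in $[-H,H]^3$.
\end{lem}

\begin{proof}
Let $x,y,z$ be the coordinate functions on the curve. Then
$$
\delta=\sum_\nu\deg\nu\cdot\max\bigl(0,-\nu(x),-\nu(y),-\nu(z)\bigr),
$$
where $\nu$ runs over the normalized valuations of its function field, and $\deg\nu$ is the degree over $\Q$ of the residue field. Since $z$ is integral over $\Q[x,y]$, there is a $\nu$ with $j=\max(-\nu(x),-\nu(y))>0$.

\noindent$\bullet$ If $\nu(\Phi_n(x,y))>-ej$, the residue of $x/y$ or of $y/x$ is a root of $\phi_n$. Hence $\delta\ge\deg\nu\ge e>f/2\ge f/(f-e)$.

\noindent$\bullet$ Otherwise $\nu(\Phi_m(z,w))=-ej<0$, so that $f\nu(z)=-ej$. Then $f$ divides $(f-e)j$, and $\delta\ge j\ge f/(f-e)$.

The second assertion follows from Theorem \ref{CCDN}(2).
\end{proof}

We apply Theorem \ref{CCDN}(3) to the projective closure of $\X_w$ and sum over $w$. This gives
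$$
R_{n,m}\ll N^{1/f}\bigl(f^{9/2}H^{3/(2\sqrt f)}\bigr)^4N^{1/e-1/f}\log B\ll d^{18}B^{1+6/\sqrt d}\log B.
$$
If we use instead Theorem \ref{Sal}(2) with $\eps/2$, then $V\ll_{d,\eps}B^{\eps/2}N^{1/(e\sqrt f)}$, and
$$
R_{n,m}\ll_{d,\eps}B^\eps\bigl(N^{1/f+2/(e\sqrt f)}+N^{1/e+1/(e\sqrt f)}\bigr).
$$
As $e\ge d$ and $f\ge d^\dag$, this completes the proof of \eqref{two} and of Proposition \ref{P1}.

\subsection{Fixed arguments}\label{S:arguments}

\begin{prop}\label{P2}
Let $0<y<x$ and $0<w<z$ be two pairs of coprime integers such that $s=y/x$ and $t=w/z$ are multiplicatively independent. Then \eqref{eq} has $O_\eps(X^\eps)$ solutions $(n,m)$ with $3\le n,m\le X$. The constant depends on $\eps$ alone.
\end{prop}

\begin{proof}
We may assume that $X$ is large. For a solution $(n,m)$, the common value $v$ divides $x^n-y^n$ and $z^m-w^m$. By \eqref{lower} and the bound $\varphi(n)\gg n/\log\log X$, there is an integer $k\asymp\log\log X$ such that every solution satisfies
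\begin{equation}\label{vlarge}
\frac3k\max(n\log x,\,m\log z)\le\log v\le n\log x .
\end{equation}
Put $l=k^3$, $\delta=k^{-7}$ and $M=l(k+1)+k$.

By Lemma \ref{Zs}(2), each of $n,m$ determines the other when both are at least $7$, and only $O(k^5)$ solutions have $\min(n,m)<k^5$. We split the others into $O(\delta^{-2}\log^2X)$ classes, so that each class contains a solution $(n_0,m_0)$ with $|n-n_0|\le\delta n_0$ and $|m-m_0|\le\delta m_0$ throughout the class. Fix a class and put $h_1=n_0\log x$, $h_2=m_0\log z$. By \eqref{vlarge} we have $h_2\le kh_1/3$.

To each solution of the class we attach $u_1=s^n$, $u_2=t^m$, and the row formed by the $M$ numbers
$$
u_1^iu_2^j\quad(0\le i<l,\ 0\le j\le k),\qquad\xi_j=\frac{1-u_2^j}{1-u_1}\quad(1\le j\le k).
$$
We claim that every determinant $\Delta$ formed with $M$ such rows vanishes.

For each place $p$ of $\Q$, let $a_p=\log|s^{n_0}|_p$ and $b_p=\log|t^{m_0}|_p$. Writing $a^\pm=\max(0,\pm a)$, we have $\sum_pa_p^\pm=h_1$ and $\sum_pb_p^\pm=h_2$. Put $r_p=\delta(l|a_p|+k|b_p|)$. In every row,
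\begin{equation}\label{col1}
\log|u_1^iu_2^j|_p\le ia_p+jb_p+r_p .
\end{equation}
The integer $q=(x^n-y^n)/v$ satisfies $\log q\le(1-3/k)(1+\delta)h_1$ by \eqref{vlarge}, and
$$
q\,\xi_j=\frac{x^n}{z^{mj}}\cdot\frac{z^{mj}-w^{mj}}v\in z^{-mk}\Z,\qquad 0<\xi_j\le x.
$$
Let $c_p=-\log|q|_p$ for finite $p$, and $c_\infty=\log x$. These numbers are nonnegative, and for finite $p$ they depend on the row.

When $a_p<0$, we replace each column $\xi_j$ by
$$
\xi_j-(1-u_2^j)(1+u_1+\dots+u_1^{l-1})=u_1^l\xi_j,
$$
which does not change $\Delta$. At every place, each entry $\xi$ of the last $k$ columns then satisfies
\begin{equation}\label{col2}
\log|\xi|_p\le-la_p^-+kb_p^++r_p+c_p .
\end{equation}
Suppose that $\Delta\ne0$. We expand it, apply \eqref{col1} and \eqref{col2}, and sum over $p$. The terms $ia_p+jb_p$ have sum zero, and each row contributes its $c_p$ at most once. The product formula gives
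$$
0\le-klh_1+k^2h_2+M\Bigl(1-\frac3k\Bigr)(1+\delta)h_1+2M\delta(lh_1+kh_2)+\log(M!\,x^M).
$$
Here $kl=k^4$, $k^2h_2\le k^3h_1/3$ and $M(1-3/k)\le k^4-2k^3$. The terms containing $\delta$ are $O(h_1)$. So is the last term, since $n_0\ge k^5$. The right-hand side is thus at most $(-\frac53k^3+O(1))h_1<0$. This contradiction proves the claim.

The columns therefore satisfy a nontrivial rational linear relation on the whole class. Multiplying it by $1-u_1$, we get $P(s^n,t^m)=0$, where
$$
P(U_1,U_2)=(1-U_1)P_0(U_1,U_2)+\sum_{j=1}^k\beta_j(1-U_2^j)
$$
and $P_0,\beta_1,\dots,\beta_k$ are not all zero. Setting $U_1=1$ shows that $P\ne0$. This polynomial has $O(k^4)$ monomials.

For each solution, choose a minimal vanishing subsum of $P(s^n,t^m)$ and divide it by one of its terms. There are $\exp(O(k^4))$ choices of subsum. For each of them, Theorem \ref{AV} leaves $\exp(k^{O(1)})$ possible values for some monomial $s^{an}t^{bm}$ with $(a,b)\ne(0,0)$. Since $s$ and $t$ are independent, such a value determines $n$ or $m$, hence both. In all there are $\exp(k^{O(1)})\log^2X\ll_\eps X^\eps$ solutions.
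\end{proof}

When $s$ and $t$ are dependent, \eqref{eq} has obvious solutions, because $\Phi_n(X^p,Y^p)=\Phi_{np}(X,Y)$ for every prime $p\mid n$. Call a triple $(n,x,y)$ \emph{reduced} if there is no prime $p\mid n$ such that $x$ and $y$ are both $p$-th powers. By repeated use of this identity, every triple has the same value as a reduced one.

\begin{cor}\label{reduced}
If $d\ge6$ and $1\le B\le d$, there are $O_\eps(d^\eps B^4)$ pairs of distinct reduced triples with the same value.
\end{cor}

\begin{proof}
Let $(n,x,y)$, $(m,z,w)$ be such a pair. Write $(x,y)=g(x_0,y_0)$ and $(z,w)=g'(z_0,w_0)$, where $g$ and $g'$ are the greatest common divisors. Then
$$
g^e\,\Phi_n(x_0,y_0)=g'^f\,\Phi_m(z_0,w_0).
$$
Since $x_0,z_0\ge2$, we have $g,g'\le B\le d<\min(n,m)$ by \eqref{box}. By Lemma \ref{Zs}(1), a prime factor of $gg'$ divides each of the two cyclotomic values at most once. As $e$ and $f$ are even, we deduce
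$$
g^e=g'^f\qquad\text{and}\qquad\Phi_n(x_0,y_0)=\Phi_m(z_0,w_0).
$$

Suppose that $y/x$ and $w/z$ are multiplicatively dependent. Then $(x_0,y_0)=(U^a,V^a)$ and $(z_0,w_0)=(U^b,V^b)$, with coprime $0<V<U$ and coprime $a,b\ge1$. By \eqref{powers} and Lemma \ref{Zs}(2),
$$
\{na/j:\ j\mid a,\ (j,n)=1\}=\{mb/j:\ j\mid b,\ (j,m)=1\}.
$$
The largest elements give $na=mb$. The same $j$ therefore occur on both sides, and only $j=1$ can do so. Thus every prime factor of $a$ divides $n$, and every prime factor of $b$ divides $m$. It follows that $ea=\varphi(na)=fb$, so $g^b=g'^a$. Then $g$ is an $a$-th power, and so are $x$ and $y$. As the triple is reduced, $a=1$. Likewise $b=1$, and the two triples are equal, a contradiction.

So Proposition \ref{P2} applies, with $X=d^{O(1)}$ by \eqref{box}. There are $O(B^4)$ choices for $(x,y,z,w)$, and the result follows.
\end{proof}

\subsection{Typical triples}\label{S:typical}
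In this subsection $d$ is a large totient and $B^{1/100}<d<B^{5/2}$. We put
$$
L=\log d,\qquad T=L^7,
$$
so that $\frac25L<\log B<100L$. A triple $(n,x,y)\in\calT$ is \emph{typical} if
\begin{enumerate}
\item[(a)] $2^{\omega(n)}\le L/(20\log L)$;
\item[(b)] any two distinct divisors of $n$ exceeding $T^3$ differ by more than $T$;
\item[(c)] $y/x\le1-1/L$, and $y/x$ is not a perfect power in $\Q$.
\end{enumerate}

\begin{prop}\label{P3}
Distinct typical triples have distinct values.
\end{prop}

\begin{prop}\label{P4}
The number of triples of $\calT$ which are not typical is $O(L^{-1/12}\calM_d(N))$.
\end{prop}

\subsubsection{Proof of Proposition \ref{P3}}
Let $(n,x,y)$ and $(m,z,w)$ be typical triples satisfying \eqref{eq}, and put $s=y/x$, $t=w/z$. There are more than $L/(10\log L)$ intervals $(T^j,T^{j+1}]$ with $j\ge3$ and $T^{j+1}\le d$. By (a), one of them, say $(K,KT]$, does not meet $D_n\cup D_m$. Put
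$$
\sigma_n(s)=\sum_{k\in D_n,\ k>K}\mu(n/k)\log(1-s^k).
$$
This sum contains the term $k=n$. Its least index $k_1$ exceeds $KT$, and by (b) the other indices exceed $k_1+T$. By (c) we have $s^T\le\exp(-L^6)$. Hence
\begin{equation}\label{tail}
|\sigma_n(s)|=s^{k_1}\bigl(1+O(L\exp(-L^6))\bigr)\ll\exp(-KL^6).
\end{equation}
The same holds for $\sigma_m(t)$, whose least index we call $k_2$.

By \eqref{log}, equation \eqref{eq} reads
$$
e\log x-f\log z+\log\alpha=\sigma_m(t)-\sigma_n(s),
$$
where
$$
\alpha=\prod_{k\in D_n,\ k\le K}(1-s^k)^{\mu(n/k)}\prod_{k\in D_m,\ k\le K}(1-t^k)^{-\mu(m/k)} .
$$
We have $h(x),h(z)\ll L$ and $h(\alpha)\ll KL^2$. By Theorem \ref{Baker}, the left-hand side is zero or at least $\exp(-O(KL^5))$ in absolute value. In view of \eqref{tail} it is zero, and so
\begin{equation}\label{tails}
\sigma_n(s)=\sigma_m(t).
\end{equation}

Now \eqref{tail} and \eqref{tails} give $|k_1\log s-k_2\log t|\ll L\exp(-L^6)$. Since $k_1,k_2\le d^2$, Theorem \ref{Baker} shows that this second linear form is zero or at least $\exp(-O(L^3))$ in absolute value. Therefore $s^{k_1}=t^{k_2}$. Neither $s$ nor $t$ is a perfect power, so $s=t$. Then \eqref{tails} and Lemma \ref{Zs}(2) give $n=m$. Finally \eqref{eq} gives $x=z$, and hence $y=w$.

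\subsubsection{Proof of Proposition \ref{P4}}
Fix $n$ and put $R=2N^{1/e}$, so that $R>d^{1/5}$. At most $R^2/L$ pairs $0<y<x\le R$ have $y/x>1-1/L$. Those for which $y/x$ is a perfect power are of the shape $g(U^a,V^a)$ with $0<V<U$ and $a\ge2$. Their number is at most
$$
\sum_{a\ge2}\ \sum_{2\le U\le R}U\cdot R/U^a\ll R\log R\ll R^2/L .
$$
Since $a_n\gg1$, condition (c) fails for $O(\calM_d(N)/L)$ triples.

Next let $I\subset[d,2d)$ be an interval of length at most $d/L$. We claim that
\begin{equation}\label{badn}
\#\{n:\ \varphi(n)\in I,\ n\text{ fails (a) or (b)}\}\ll dL^{-13/12}.
\end{equation}
All these $n$ are at most $dL$. If $n$ fails (b), it is a multiple of ${\rm lcm}(k,k+i)\ge k^2/T$ for some $k>T^3$ and $1\le i\le T$. This accounts for $O(dL/T)$ integers.

Put $Y=d^{1/(10\log L)}$. The number of $n\le X$ with no prime factor above $Y$ is $O(X\exp(-\log X/(2\log Y)))$, by \cite[Theorem III.5.1]{Te}. For $X=dL$ this is $O(dL^{-4})$. Also $O(dL/Y)$ integers $n\le dL$ are divisible by the square of a prime above $Y$.

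The remaining integers in \eqref{badn} can be written $n=pn'$, with
$$
p>Y,\qquad p\nmid n',\qquad 2^{\omega(n')}>\frac L{40\log L},\qquad(p-1)\varphi(n')\in I.
$$
Given $n'$, the prime $p$ lies in an interval of length $d/(L\varphi(n'))\ge(Y-1)/(2L)\ge\sqrt Y$. By the Brun--Titchmarsh inequality it takes $O(d\log L/(L^2\varphi(n')))$ values. The number of these $n$ is therefore
$$
\ll\frac{d\log L}{L^2}\Bigl(\frac{\log L}L\Bigr)^{1/2}\sum_{n'\le dL}\frac{2^{\omega(n')/2}}{\varphi(n')}\ll dL^{\sqrt2-5/2}(\log L)^{3/2},
$$
because the sum is at most $\prod_{p\le dL}(1+\sqrt2\,p/(p-1)^2)\ll L^{\sqrt2}$. As $5/2-\sqrt2>13/12$, this proves \eqref{badn}.

Finally, cut $[d,2d)$ at the points $d+jd/L$, $j\ge0$. If $d+jd/L\le e<2d$, the number of triples of index $n$ is
$$
\ll N^{2/e}\le B^2\exp\bigl(-j(\log B)/L\bigr)\le B^2\exp(-2j/5).
$$
Summing over $j$, we find that $O(dB^2L^{-13/12})$ triples fail (a) or (b). By \eqref{Msize}, this is $O(L^{-1/12}\calM_d(N))$.

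\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Proof of Theorem \ref{T2}}
By \eqref{AME}, we need only bound $\calE$. Summing Proposition \ref{P1} over the $O(d^2)$ pairs $(n,m)$ gives \eqref{small}.

For \eqref{large}, the trivial bound $\calE\ll dB^2$ suffices if $d=4$ or $B>d$. Otherwise we remove from $\calT$ the triples which are not reduced. For each $n$, their number is at most the sum of $(2B)^{2/p}$ over the primes $p$ with $2^p\le2B$, which is $O(B)$. Corollary \ref{reduced} then gives $\calE\ll_\eps dB+d^\eps B^4$.

\subsection{Proof of Theorem \ref{T1}}
We take $\eps=1/20$ and distinguish three cases.

\noindent$\bullet$ If $d\le B^{1/100}$, the error in \eqref{small} is $O(B^{7/4})$, while $\calM_d(N)\gg B^2$.

\noindent$\bullet$ If $d\ge B^{5/2}$, then \eqref{large} and \eqref{Msize} give a relative error
$$
\ll\bigl(B^{-1}+B^2d^{-19/20}\bigr)\log B\ll B^{-1/4}.
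$$

\noindent$\bullet$ If $B^{1/100}<d<B^{5/2}$, we may assume that $d$ is large, since otherwise $N$ is bounded. Propositions \ref{P3} and \ref{P4} give $\calE\ll(\log B)^{-1/12}\calM_d(N)$, and we conclude by \eqref{AME} and \eqref{Msize}.

\subsection{Proof of Corollary \ref{C}}
In both parts $B\to\infty$, so that $\calA_d(N)\sim\calM_d(N)$. In part (1) we have $d(d+2)\le6\log N/\log\log N$, and hence
$$
\calM_d(N)-C_dB^2\ll dN^{2/(d+2)}\le dB^2(\log N)^{-2/3}=o(B^2).
$$
Suppose that the equivalence held uniformly for $d\le2X=(\log N)^\alpha$, where we may assume that $1/2<\alpha<1$. For large $N$, every totient $d\in[X,2X]$ would then satisfy $C_{d^\dag}N^{2/d^\dag}\le\frac12C_dN^{2/d}$. This interval contains $\gg X/\log X$ totients of the shape $p-1$, and $1\ll C_d\ll d$. We would get $X/\log X\ll\log X+(\log N)/X$, which is false.

In part (2), the integral in \eqref{Mint} is asymptotic to $1/(2\log B)$. The error term there is $o(1/\log B)$, because $\log B\le\exp(\frac12\sqrt{\log\log N})$ and $\log d\sim\log\log N$.

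\section{Proof of Theorem \ref{T3}}

Here the constants may depend on $B_0$ and $\eps$, and we may assume that $d$ is large. By \eqref{box} we have $x\le2B_0$ and $e\ll d$.

The values with $y=0$ or $y=x$ are of the shape $x^e$, except when $n$ is a prime power. There are $O(d/\log d)$ such prime powers. By a theorem of Erd\H os \cite{Er}, there are $O(d(\log d)^{\eps-1})$ totients $e\ll d$. So these values fall into the error term. The other values are those of the reduced triples. By Corollary \ref{reduced}, it only remains to count the reduced triples.

Fix $0<y<x\le2B_0$. Let $k$ be the product of the primes $p$ such that $x$ and $y$ are both $p$-th powers. The triple $(n,x,y)$ is reduced exactly when $(n,k)=1$. Comparing Euler products, we have
$$
\sum_{n\ge1,\ (n,k)=1}\varphi(n)^{-\sigma}=G(\sigma)\sum_{n\ge1}\varphi(n)^{-\sigma},\qquad G(\sigma)=\prod_{p\mid k}\frac{1-p^{-\sigma}}{1+(p-1)^{-\sigma}-p^{-\sigma}} .
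$$
The Dirichlet series of $G$ converges absolutely at $\sigma=9/10$. Indeed $2^{-9/10}+3^{-9/10}<1$, and the denominator for $p=2$ is $2-2^{-\sigma}$. Moreover $G(1)=\rho(x,y)$. Convolution with \eqref{Bateman} therefore gives, for $X\ge2$,
$$
\#\{n:\ \varphi(n)\le X,\ (n,k)=1\}=\lambda\rho(x,y)X+O(X/\log X).
$$
By Lemma \ref{variation}, the condition $\Phi_n(x,y)\le N$ agrees with $e\le\log N/\log x$, except for $e$ in an interval of length $O(\sqrt d)$. The number of reduced triples with arguments $(x,y)$ is thus
$$
\lambda\rho(x,y)\max\Bigl(0,\frac{\log N}{\log x}-d\Bigr)+O\Bigl(\frac d{\log d}\Bigr).
$$
Summing over $(x,y)$ proves Theorem \ref{T3}.

\section{Proof of Theorem \ref{T4}}

In this section $d$ is fixed, and the constants may depend on it. For the first assertion it suffices, by \eqref{AME}, to deduce from (V) that $R_{n,m}\ll B\log B$ whenever $d\le e\le f<2d$.

\subsection{Forms of the same degree}
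We use McKinnon's idea \cite{McK} that (V) makes rational points repel each other. Let $\X$ be the surface of \S\ref{same}. Let $\Y$ be the blow-up of $\X\times\X$ along the diagonal, with exceptional divisor $E$, and let $A$ be the pull-back of $\mathcal O(1,1)$. Then $A$ is big and $K_\Y=E+(e-4)A$. For distinct $P,Q\in\X(\Q)$, keeping only the archimedean part of $h_E$, we get
$$
h_{K_\Y}(P,Q)\ge-\log{\rm dist}(P,Q)-O(1),
$$
where dist is the usual distance on $\PP^3(\R)$.

Apply (V) with $\eps=1/20$. We obtain a constant $c>0$ and a bihomogeneous form $G$ over $\Q$, not identically zero on $\X\times\X$, such that $G(P,Q)=0$ whenever $P,Q\in\X(\Q)$ have height at most $H$ and distance at most $cH^{-1/10}$. The points $P$ for which $G(P,\cdot)$ vanishes on $\X$ lie on finitely many fixed curves.

Cover $\PP^3(\R)$ by $O(H^{3/10})$ sets of diameter at most $cH^{-1/10}$. If such a set contains a point $P\in\X(\Q)$ of height at most $H$ outside the fixed curves, then all the points of $\X(\Q)$ of height at most $H$ in this set satisfy $G(P,\cdot)=0$. Hence the points counted by $R^*(H)$ lie on $O(H^{3/10})$ curves of $\X$ of bounded degree.

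By Theorem \ref{CCDN}(1), the curves of degree at least $3$ contribute $O(H^{3/10+2/3})$. Those of degree $2$ are $O(1)$ in number by Theorem \ref{Sal}(1), and contribute $O(H)$. Those of degree $1$ contribute nothing, by \S\ref{same}. So $R^*(H)\ll H$, and \eqref{gcdsum} gives $R_{n,m}\ll B\log B$.

\subsection{Forms of distinct degrees}
Now $e\ge4$ and $f\ge6$. Consider the double cover of $\PP^1\times\PP^1$ given by
$$
v^2=\Phi_n(x,y)\,\Phi_m(z,w).
$$
Its only singularities are $ef$ ordinary double points. The canonical class of its minimal resolution $\Y$ is therefore the pull-back of $\mathcal O(e/2-2,\,f/2-2)$. Each pair counted by $R_{n,m}$ gives a rational point of $\Y$ above $(s,t)=(y/x,w/z)$. By (V), there is a nonzero polynomial $G$ over $\Q$, depending on $\eps$, such that either $G(s,t)=0$ or
$$
h(t)\le\eps\bigl(h(s)+h(t)\bigr)+O_\eps(1)\le2\eps\log B+O_\eps(1).
$$

In the second case there are $O_\eps(B^{4\eps}N^{1/f})$ possibilities for $(z,w)$. Each leaves $O_\eps(B^\eps)$ possibilities for $(x,y)$, since the Thue equation $\Phi_n(x,y)=v$ has $O(e^{1+\omega(v)})$ primitive solutions \cite{BS}. As $f>d$, the total is $O(B)$ once $\eps$ is fixed small enough in terms of $d$.

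In the first case we fix $w$. The rational map $(s,t)$ from $\X_w$ to the plane is dominant. So the points with $G(s,t)=0$ lie on $O(1)$ curves of $\X_w$ of degree $O(1)$, uniformly in $w$. By Lemma \ref{slice}, summing over $w$ gives $O(N^{1/e}\log B)$ points. This proves the first assertion of Theorem \ref{T4}.

\subsection{Lower bound for $d=4$}
If $y^2+w^2=x^2$, then
$$
\Phi_{12}(x,y)=x^4-y^2w^2=\Phi_{12}(x,w).
$$
There are $\gg B\log B$ solutions of $y^2+w^2=x^2$ with $0<y<w<x\le B$. They give disjoint pairs of triples of $\calT$ with equal values. Hence $\calE\gg B\log B$, and \eqref{AME} completes the proof.

\end{document}
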